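\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\renewcommand{\paragraph}[1]{\medbreak\noindent {\bf #1}}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Hgr}{{\sf H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dgm}{\operatorname{Dgm}}
\newcommand{\Pers}{\operatorname{Pers}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\loss}{\mathcal{L}}
\newcommand{\Smin}{S_{\min}}
\newcommand{\Smax}{S_{\max}}
\newcommand{\bl}{\blacksquare}
\newcommand{\wh}{\square}
\newcommand{\fr}{\ast}

\title{Topological Simplification in Three Dimensions\\ Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

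\maketitle

\begin{abstract}
Persistence-sensitive simplification removes noise from the persistence diagram of a scalar field while changing the field as little as possible. The problem is solved for extrema. For the saddle pairs of three-dimensional fields, practice relies on topological optimization, with no guarantee on the quality of the result. We determine the best guarantee possible. On a grid with $n$ voxels, the distance to the nearest field without saddle pairs is NP-hard to approximate within $n^{1-\delta}$, for every $\delta>0$ and in every $\ell^p$ norm, while a rescaling of the values achieves $\bigO(n)$. Even when a small perturbation removes all the noise, it is NP-hard to remove one percent of it with a perturbation $n^{1-\delta}$ times larger. For the standard objective, squared error plus a multiple of squared persistence, returning the input unchanged is essentially the best approximation algorithm.
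\end{abstract}

\section{Introduction}
\label{sec:introduction}

Topological optimization modifies data by gradient descent on a loss written in terms of a persistence diagram~\cite{Gameiro,Poulenard,Carriere,survey}. One of its main uses is a problem that predates it. Edelsbrunner, Morozov, and Pascucci~\cite{EMP} asked how to perturb a function so that the points of its diagram close to the diagonal disappear and the others stay. On surfaces, and for extrema in any dimension, this takes a perturbation no larger than the persistence of the removed points, and fast algorithms find it~\cite{EMP,Attali09,BLW,Tierny}. The first remaining case is the 1-dimensional diagram of a three-dimensional field. Its points, the \emph{saddle pairs}, record the tunnels of the sublevel sets.

Exact solutions are known to be out of reach in this case. There are obstructions to removing saddle pairs~\cite{Morozov,BLW}, and Attali, Bauer, Devillers, Glisse, and Lieutier~\cite{ABDGL}, strengthening~\cite{AL}, proved that it is NP-hard to simplify a sublevel set in three dimensions within a given tolerance. The response has been to settle for a good solution. Nigmetov and Morozov~\cite{BigSteps} minimize a simplification loss, and accelerate the descent by moving whole sets of simplices at once. Kissi et al.~\cite{Kissi} build a solver for large grids on the same kind of loss. Le\'skiewicz et al.~\cite{forbidden} give a sufficient condition for cancelling a pair in any dimension.

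None of these methods promises an output close to the best one, and the convergence theory~\cite{Carriere} only concerns critical points of the loss. But nothing ruled out such a promise either. The known inapproximability results count extrema of terrains~\cite{Gray} or critical cells of Morse matchings~\cite{BR}. To our knowledge, it remained possible that a polynomial-time algorithm removes all saddle pairs with a constant multiple of the smallest perturbation, or even a constant multiple of their largest persistence. We show that both hopes fail, by essentially the largest possible margin.

\paragraph{Approach.}
A reduction that produces one tunnel that cannot be removed gives only a small gap, because the tunnel closes by itself at a slightly higher threshold. We arrange for failure to propagate. Our field consists of a long chain of stages, all encoding the same formula, and each stage contributes one point of persistence one to the diagram. If the formula is satisfiable, a stage can close the tunnel left by its predecessor without leaving one of its own. If it is not, closing one tunnel always leaves the next. A sublevel set without tunnels must then either contain part of every late stage or omit part of every early one, and both options move some values across much of their range.

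Encoding a formula in choices between cutting and filling tunnels is in the spirit of~\cite{ABDGL}, and the chain is modeled on Whitehead's nested solid tori~\cite{Whitehead}, each null-homologous in the next. The difficulty is to fit an arbitrary formula into a stage that lives in three dimensions and has a single tunnel as its input and as its output. We do so with planar networks of wires that obey three local rules, and a translation of such networks into voxels.

\paragraph{}%
We make four {\bf contributions}, where $n$ is the number of voxels and $\delta>0$ is arbitrary:
\begin{enumerate}
\item The $\ell^p$ distance to the nearest field without saddle pairs is NP-hard to approximate within $n^{1-\delta}$, for every $1\le p\le\infty$. This remains true if the algorithm only has to remove an arbitrarily small constant fraction of the total persistence (\cref{thm:simplification}). A factor $\bigO(n)$ is achievable (\cref{lem:flatten}).
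\item For the objective that adds $\lambda$ times the simplification loss to the squared error, the input itself is an $\bigO(\lambda)$-approximation, and a factor $\lambda^{1-\delta}$ is NP-hard to achieve (\cref{thm:loss}).
\item With no complexity assumption, there are fields whose noise has persistence one and cannot be removed by any perturbation of size $o(n)$ (\cref{cor:unconditional}).
\item The bounds hold for the three usual ways to filter a grid, for arbitrary filtrations of cubical grids, and for every middle dimension of homology on higher-dimensional grids (\cref{sec:other}).
\end{enumerate}

\section{Background}
\label{sec:background}

We use homology with coefficients in an arbitrary fixed field, and refer to~\cite{book} for the basics of persistence.

\paragraph{Scalar fields.}
A \emph{grid} $\Gamma$ is the set of integer points in an axis-parallel box in $\RR^3$. Its $n$ points are \emph{voxels}, and a \emph{scalar field}, or simply a field, is a function $f:\Gamma\to\RR$. Two voxels are \emph{adjacent} if their $\ell^\infty$ distance is one. The \emph{block} of a voxel is the $3\times3\times3$ box centered at it. A set $S\subseteq\Gamma$ is commonly turned into a space $|S|$ in one of three ways:
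\begin{itemize}
\item[(F)] the subcomplex that $S$ induces in the Freudenthal triangulation of the grid;
\item[(V)] the subcomplex that $S$ induces in the cubical complex with vertex set $\Gamma$;
\item[(T)] the union of the closed unit cubes centered at the voxels of $S$.
\end{itemize}
Fix any of them; all our proofs apply to all three. The \emph{sublevel sets} of $f$ are the spaces $|f^{-1}(-\infty,a]|$. They form a filtration, the lower-star filtration in cases (F) and (V), with diagrams $\Dgm_j(f)$. Diagrams contain only off-diagonal points.

Given $S$, we call the voxels of $S$ and the points of $|S|$ \emph{black}, and everything else \emph{white}. In all three models, a unit grid edge whose endpoints have the same color has that color throughout, and any other grid edge changes color exactly once. So every point of a grid edge is joined to an endpoint by a segment of its own color.

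\paragraph{Stability.}
For $1\le p\le\infty$, let $\Pers_p(f)$ be the $\ell^p$ norm of the vector of persistences $d-b$, over all $(b,d)\in\Dgm_1(f)$. We call $\Pers_1(f)$ the \emph{total persistence}. The quantity $\Pers_2(f)^2$ is the simplification loss of~\cite{BigSteps} in dimension one, with every point counted as noise. The cost of removing all saddle pairs is
\[
\Delta_p(f)=\inf\{\|g-f\|_p : \Dgm_1(g)=\emptyset\}.
\]
The next lemma is a special case of the Wasserstein stability of Skraba and Turner~\cite{ST}. We include its short proof.

\begin{lemma}
\label{lem:stability}
There is a constant $C$ such that $|\Pers_p(f)-\Pers_p(g)|\le C\|f-g\|_p$ for all $f$, $g$, and $p$.
\end{lemma}
\begin{proof}
Let $\hat f$ and $\hat g$ assign to each cell the value at which it enters the respective filtration. Each voxel is incident to a bounded number of cells, so $\|\hat f-\hat g\|_p=\bigO(\|f-g\|_p)$. The segment from $\hat f$ to $\hat g$ splits into finitely many closed pieces, on each of which a single order of the cells, and hence a single pairing, is valid. Every cell is in at most one pair. So along a piece of $\ell^p$ length $l$, the vector of persistences moves by at most $2l$.
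\end{proof}

It follows that the noise can always be removed at $\bigO(n)$ times the optimal cost.

\begin{lemma}[Flattening]
\label{lem:flatten}
One can compute in polynomial time a field $g$ with $\Dgm_1(g)=\emptyset$ and $\|g-f\|_p=\bigO(n)\cdot\Pers_p(f)=\bigO(n)\cdot\Delta_p(f)$.
\end{lemma}
\begin{proof}
Let $I$ be the union of the intervals $[b,d)$, for $(b,d)\in\Dgm_1(f)$. Let $h(a)$ be $a$ minus the length of $I\cap(-\infty,a]$, and put $g=h\circ f$. The sublevel set of $g$ at $a'$ is the sublevel set of $f$ at $\max h^{-1}(a')$. This value lies outside $I$, so $\Dgm_1(g)=\emptyset$. Since $\|g-f\|_\infty\le\Pers_1(f)$ and the diagram has $\bigO(n)$ points, H\"older's inequality gives $\|g-f\|_p\le n^{1/p}\cdot\bigO(n^{1-1/p})\Pers_p(f)$. Finally, $\Pers_p(f)\le C\Delta_p(f)$ by \cref{lem:stability}.
\end{proof}

\paragraph{Linking and separation.}
If $\Hgr_1(|S|)=0$, then no black closed curve has linking number $\pm1$ with a white closed curve, because the former bounds a black 2-chain, which misses the latter.

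We also use the topological form of the \emph{Hex theorem}~\cite{Gale}. Let $R$ be a rectangle, and let $A$ and $A'$ be disjoint closed arcs, or points, of its boundary, both entirely of the same color. Then either a path of that color in $R$ joins $A$ to $A'$, or a path of the opposite color in $R$ joins the two components of $\partial R\setminus(A\cup A')$.

\paragraph{Slides.}
To show that a set is contractible, we recolor voxels one at a time. The following criterion identifies a class of simple points, in the sense of digital topology~\cite{KR}. Points outside the grid count as white.

\begin{lemma}[Slide]
\label{lem:slide}
Let $v$ be a voxel, and let $e$ be one of the six unit coordinate vectors. Suppose $v-e$ is black, $v+e$ is white, and within the block of $v$, a step in direction $e$ never leads from a white voxel to a black one. Then the inclusion $|S\setminus\{v\}|\to|S\cup\{v\}|$ is a homotopy equivalence.
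\end{lemma}
\begin{proof}
In models (F) and (V), $|S\cup\{v\}|$ is the set where the piecewise linear, respectively multilinear, interpolant of the indicator function equals one. On the convex hull of the block, this interpolant is non-increasing in direction $e$. For (F), the reason is that every tetrahedron has an edge parallel to $e$. So near $v$, the set $|S\cup\{v\}|$ is a cone that is closed under motion in direction $-e$, contains the ray in direction $-e$, and misses the opposite ray. Its link is star-shaped around the pole $-e$, hence contractible. Attaching the star of $v$ along a contractible link preserves the homotopy type.

In model (T), the cube of $v$ meets $|S\setminus\{v\}|$ in its face on the side $-e$, together with a union of edges parallel to $e$ and faces parallel to $e$. This set is contractible.
\end{proof}

We call such a recoloring a \emph{slide} in direction $e$. The hypothesis is unchanged if we exchange the colors and reverse $e$.

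\section{Networks}
\label{sec:networks}

We first describe the reduction in the plane.

\begin{definition}
A \emph{network} is a finite set of simple directed curves in the plane, called \emph{wires}, each black or white. Wires meet only at \emph{nodes}, which are of three kinds:
\begin{itemize}
\item a \emph{source} is the common starting point of a black wire and a white wire;
\item a \emph{switch} is an interior point of a wire, the \emph{parent}, at which two wires of the same color as the parent, its \emph{children}, start on opposite sides;
\item a \emph{crossing} is a transversal intersection of a black wire and a white wire.
\end{itemize}
Every wire starts at a source or a switch, and ends away from all other wires. Two wires cross at most once, and the two wires of a source do not cross.
\end{definition}

A \emph{state} declares every wire \emph{active} or \emph{inactive}. It is \emph{legal} if it obeys three rules:
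\begin{itemize}
\item[(S)] at every source, at least one of the two wires is active;
\item[(W)] at every switch whose parent is active, at least one child is active;
\item[(C)] at every crossing, at most one of the two wires is active.
\end{itemize}
A legal state is \emph{exact} if every source has exactly one active wire. We write $\alpha\le\beta$ if every black wire active in $\alpha$ is active in $\beta$, and every white wire active in $\beta$ is active in $\alpha$. The largest state, with all black wires active and all white wires inactive, is \emph{full}. The smallest is \emph{empty}. Both are exact.

To \emph{tap} a wire $c$, we place a new source next to it. The wire of this source whose color is opposite to that of $c$, the \emph{helper}, crosses $c$ and ends. The other wire, the \emph{branch}, has the color of $c$ and may be led elsewhere. By (C) and (S), if $c$ is active, then so is the branch. Conversely, if this implication holds, we satisfy both rules by making the helper active exactly when the branch is inactive.

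\subsection{Stages}

We reduce from planar monotone 3-SAT, which de Berg and Khosravi~\cite{dBK} proved NP-complete. An instance $\varphi$ comes with a drawing without crossings. The variables are disjoint segments of the horizontal axis. Every clause is a horizontal bar, joined to its at most three variables by vertical legs. The clauses above the axis have only positive literals, and those below it only negative ones. By doubling legs, we may assume that every clause has three.

\begin{lemma}[Stage]
\label{lem:stage}
Given $\varphi$, one can construct in polynomial time a network in a rectangle, with a black wire $T$ that starts on the top side and a white wire $F$ that starts on the bottom side. These two wires have no sources yet and contain no switches. Moreover:
\begin{enumerate}
\item if $\varphi$ is unsatisfiable, then no legal state has both $T$ and $F$ active;
\item if $\varphi$ is satisfiable, then some exact state has both $T$ and $F$ active.
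\end{enumerate}
\end{lemma}
\begin{proof}
Thicken the variables and the clauses of the drawing. For every variable $x$, place a source at the left end of its segment. Its white wire $x^-$ runs just above the segment, and its black wire $x^+$ just below. We describe the upper half of the network. The lower half is built in the same way from the negative clauses, with the colors exchanged, $x^+$ in place of $x^-$, and $F$ in place of $T$.

The positive clauses cut the upper half of the rectangle into an outer region and two \emph{pockets} per clause, one between each pair of consecutive legs. Every region is a disk, and we give it a black \emph{supply wire}. The supply wire of the outer region is $T$. For every clause, tap the supply wire of the region above its bar twice, and lead the two branches across the bar, one into each pocket. They are the supply wires of these pockets. If the taps in a region are made on one side of its supply wire, in the order of their destinations along the boundary of the region, then the branches can be routed without meeting.

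Consider a clause whose legs go to $x,y,z$, from left to right. Put a switch on each of its two supply wires, where the wire passes the bar. The \emph{outer} child follows the bar to the outer leg on its side, descends that leg, crosses $x^-$ or $z^-$ respectively, and ends. The \emph{inner} child follows the bar to the middle leg, descends a short way along it, and ends. Finally, tap $y^-$ at the foot of the middle leg, and lead the white branch up the leg, between the two inner children. Put a switch on this branch. Its left child crosses the left inner child, its right child crosses the right inner child, and all three white wires end there.

(1) Take a legal state with $T$ active. Then all black supply wires are active. Suppose that $x^-,y^-,z^-$ are all active for some positive clause. By (C), both outer children are inactive, so by (W), both inner children are active. By (C), both children of the white branch are inactive. This contradicts (W), since the branch is active together with $y^-$. So every positive clause has a variable $x$ with $x^-$ inactive. If $F$ is active too, then every negative clause has a variable $x$ with $x^+$ inactive, and therefore with $x^-$ active. Setting $x$ to true exactly when $x^-$ is inactive satisfies $\varphi$.

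(2) Take a satisfying assignment. Make $x^+$ active if $x$ is true, and $x^-$ active if $x$ is false. In the upper half, make all supply wires active. In each clause, make
\begin{itemize}
\item an outer child active exactly when its variable is true;
\item an inner child active exactly when its sibling is inactive;
\item the white branch active exactly when $y$ is false;
\item a child of the white branch active exactly when the inner child it crosses is inactive.
\end{itemize}
Set the helpers opposite to their branches. The only rule that is not immediate is (W) for the white branch. If $y$ is false, then $x$ or $z$ is true, so an inner child is inactive, and the white child that crosses it is active. The lower half is symmetric.
\end{proof}

\subsection{Chain}
\label{sec:chain}

Stack $m$ copies of this network, the \emph{stages} $1,\dots,m$, from top to bottom, and write $T_t,F_t$ for the two special wires of stage $t$. Add a short white wire $F_0$ above the stack and a short black wire $T_{m+1}$ below it. They form stages $0$ and $m+1$ by themselves. For $0\le t\le m$, let $F_t$ and $T_{t+1}$ start at a common source $a_t$. We call the resulting network the \emph{chain}.

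For $-1\le t\le m+1$, let $\beta_t$ be the state in which the stages up to $t$ are full and the others are empty. The states $\beta_{-1}$ and $\beta_{m+1}$ are exact. For $0\le t\le m$, the state $\beta_t$ fails to be exact in one place only: both wires of $a_t$ are inactive.

Suppose $\varphi$ is satisfiable. For $0\le t\le m+1$, let $\alpha_t$ be the state in which the stages before $t$ are full, those after $t$ are empty, and stage $t$ is in the state of \cref{lem:stage}(2). For $t=0$ and $t=m+1$, this means that the only wire of the stage is active. In $\alpha_t$, the wire $F_j$ is active exactly when $j\ge t$, and $T_{j+1}$ exactly when $j<t$. Hence every $\alpha_t$ is exact, and
\begin{equation}
\label{eq:interleave}
\beta_{-1}=\alpha_0\le\beta_0\le\alpha_1\le\beta_1\le\dots\le\beta_m\le\alpha_{m+1}=\beta_{m+1}.
\end{equation}

Suppose $\varphi$ is unsatisfiable. Rule (S) and \cref{lem:stage}(1) show that in every legal state,
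\begin{equation}
\label{eq:propagate}
F_t\text{ is inactive}\quad\Longrightarrow\quad T_j\text{ is active for all } j>t.
\end{equation}

\section{From Networks to Voxels}
\label{sec:voxels}

We now place the chain in a grid. Every state will define a set of voxels. Exact states give contractible sets, and conversely, every set without tunnels gives a legal state.

\subsection{Layout}

A plane graph of maximum degree four has an orthogonal grid drawing with the same embedding and of polynomial size, which can be found in polynomial time~\cite{Tamassia}. We draw one stage in this way, lead $T$ and $F$ through the outer face to the midpoints of the top and bottom sides of a surrounding rectangle, and stack translated copies. Wires pass straight through switches and crossings. After refining the grid and rerouting near the nodes, we may assume that at every switch the parent is parallel to the $y$-axis, and that at every source the black wire leaves in direction $-x$ and the white wire in direction $+x$. Finally, we scale the drawing so that all nodes, bends, and ends have coordinates divisible by $20$.

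Let $B$ be a rectangle with even corner coordinates that contains the drawing with a margin of $20$. Our grid is $\Gamma=B\times[-4,6]$, where intervals stand for their integer points whenever we speak of voxels. Its size satisfies
\[
m\le n\le ms,
\]
where $s\ge2$ is bounded by a polynomial in the size of $\varphi$. The third coordinate is the \emph{height}. The layer at height $-4$ is the \emph{floor}, and the layer at height $5$ is the \emph{ceiling}. Near a node, we use horizontal coordinates with the origin at that node.

\paragraph{Black wires.}
Let $p_0,\dots,p_r$ be the integer points along a black wire. If the wire is a child that leaves its switch in direction $+x$, we drop its first two points, so that $p_0=(2,0)$. The \emph{track} of the wire is the lattice path that starts at the \emph{tip} $(p_0,2)$, runs at height $2$ to $p_2$, climbs to height $4$, follows the wire to $p_r$, and descends to height $0$. This last descent is the \emph{post}. The \emph{rail} of the wire consists of its track and the following \emph{plates}:
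\[
[0,2]\times[-2,2]\times\{4\}\ \text{ at every switch where it is the parent,}\qquad
[0,2]\times[0,2]\times\{2\}\ \text{ at its source, if any.}
\]
The \emph{wall} of the wire consists of the voxels of height at least $0$ that lie in its rail or vertically below it. The \emph{notch} of a child is the block of its tip.

\paragraph{White wires.}
For a white wire, we perform the same construction and then apply the map
\[
\mu(x,y,z)=(x+1,\,y+1,\,1-z),
\]
which exchanges heights $\le0$ with heights $\ge1$, and the floor with the ceiling. There is one exception. A white wire that starts at a source has no plate there. Its track starts at the tip $(1,1,1)$, descends along the \emph{shaft} to $(1,1,-3)$, and then follows the shifted wire at height $-3$ as usual. In all cases, the wall of a white wire consists of the voxels of height at most $1$ that lie in its rail or vertically above it. See \cref{fig:sections}.

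\begin{figure}[ht]
\centering
$\begin{array}{r|ccccccccc}
5&\wh&\wh&\wh&\wh&\wh&\wh&\wh&\wh&\wh\\
4&\bl&\bl&\wh&\bl&\bl&\bl&\wh&\bl&\bl\\
3&\fr&\bl&\wh&\fr&\fr&\fr&\wh&\bl&\fr\\
2&\fr&\bl&\bl&\bl&\fr&\bl&\bl&\bl&\fr\\
1&\fr&\fr&\fr&\fr&\fr&\fr&\fr&\fr&\fr\\
0&\bl&\bl&\bl&\bl&\bl&\bl&\bl&\bl&\bl\\ \hline
x&-3&-2&-1&0&1&2&3&4&5
\end{array}
\qquad\qquad
\begin{array}{r|ccccc}
3,4,5&\wh&\wh&\wh&\wh&\wh\\
2&\wh&\bl&\bl&\bl&\wh\\
1&\wh&\fr&\wh&\fr&\wh\\
0&\bl&\bl&\wh&\bl&\bl\\
-1,-2,-3&\bl&\bl&\wh&\bl&\bl\\
-4&\bl&\bl&\bl&\bl&\bl\\ \hline
y&-1&0&1&2&3
\end{array}$
\caption{Left: the plane $y=0$ at a black switch. Right: the plane $x=1$ at a source. Rows are heights. Voxels marked $\bl$ are black in every state, those marked $\wh$ are white in every state, and those marked $\fr$ depend on the state.}
\label{fig:sections}
\end{figure}

\paragraph{States.}
For a state $\alpha$, let $U(\alpha)$ consist of the rails of all black wires together with, for every active black wire, its wall minus the notches of its inactive children. Define $D(\alpha)$ in the same way from the white wires, and put
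\[
S(\alpha)=\big(\{\text{voxels of height}\le0\}\cup U(\alpha)\big)\setminus D(\alpha).
\]
Informally, black rails hang above a flat ground, and white rails are tunnels under it. Activating a black wire raises the ground up to its rail, and activating a white wire digs down to its rail. If $\alpha\le\beta$, then $S(\alpha)\subseteq S(\beta)$. We write $\Smin=S(\beta_{-1})$ and $\Smax=S(\beta_{m+1})$.

On every wire, choose the midpoint of a straight piece of length $20$ between two points with coordinates divisible by $20$. The \emph{marker} of a black wire is the voxel of height $2$ over this point. For a white wire, it is the image of that voxel under $\mu$. The marker has the color of its wire in $S(\alpha)$ exactly when the wire is active in $\alpha$.

\subsection{Exact States Are Contractible}

\begin{lemma}
\label{lem:contractible}
If $\alpha$ is exact, then $|S(\alpha)|$ is contractible.
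\end{lemma}
\begin{proof}
We transform $S(\alpha)$ into the floor by slides.

\emph{Step 1: remove the inactive black rails.} We claim that no voxel of height at least $2$ in the rail of an inactive black wire $c$ is adjacent to a black voxel outside this rail. Only switches need checking, since other black rails and walls come close to $c$ nowhere else.

At a switch where $c$ is the parent, its rail has height $4$ and lies in $0\le x\le2$. The rails and walls of its children exceed height $2$ only for $x\le-2$ and $x\ge4$. Now let $c$ be a child, say the one that leaves in direction $-x$. The rail of its parent has height $4$ and lies in $x\ge0$, and the rail and wall of its sibling lie in $x\ge2$, so none of them is adjacent to the rail of $c$. The voxels of the parent's wall that are adjacent to the rail of $c$ lie in the notch of $c$, and they are white because $c$ is inactive. This proves the claim.

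Remove each plate of $c$ in rows parallel to the track, starting with the farthest row, by slides directed away from the track. This leaves a lattice path: the track, prolonged by two voxels if $c$ starts at a source. Remove this path from its free end until only the post is left. Each removal is a slide in the direction that points from the next voxel of the path to the current one.

\emph{Step 2: fill the inactive white rails.} This is Step 1 with the colors exchanged, except at a source. There the black wire is active, because $\alpha$ is exact. Its wall contains $[0,2]^3$ and so encloses the top of the shaft. Thus no voxel of the shaft is adjacent to a white voxel outside the rail, and we can fill the track from its tip.

\emph{Step 3: undo the notches.} Consider a switch with an active black parent and an inactive child, say the one that leaves in direction $-x$. By (W), the other child is active, so all of $\{2\}\times[-2,2]\times[0,4]$ is black. Fill $\{1\}\times[-1,1]\times[1,3]$ and then $\{0\}\times[-1,1]\times[1,3]$ by slides in direction $-x$. This completes the parent's wall. The other child and the white switches are symmetric.

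\emph{Step 4: flatten.} The set now differs from the voxels of height at most $0$ by posts and by complete walls of active wires. A black wall and a white wall lie over a common point of the plane only at a crossing or a source, where at most one of the two wires is active. So every vertical column of the set is an interval that starts at the floor. Removing a highest voxel is a slide in the upward direction, and we repeat it until only the floor is left.
\end{proof}

The states $\beta_t$ have a single defect, which creates a single short-lived tunnel.

\begin{lemma}
\label{lem:one-tunnel}
For $0\le t\le m$, the space $|S(\beta_t)|$ has the homology of a circle, and the map $\Hgr_1(|S(\beta_t)|)\to\Hgr_1(|S(\beta_{t+1})|)$ is zero.
\end{lemma}
\begin{proof}
Let $w_t$ be the voxel of the track of $F_t$ below its marker. The proof of \cref{lem:contractible} applies to $S(\beta_t)\cup\{w_t\}$ with one change. In Step 2, we fill the track of $F_t$ in both directions from $w_t$, and leave its shaft as well as its post. The shaft does not disturb Step 4, because the plate above it was removed in Step 1. So $|S(\beta_t)\cup\{w_t\}|$ is contractible.

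In $S(\beta_t)$, the only white voxels in the block of $w_t$ are $w_t$ and two opposite neighbors. Adding $w_t$ therefore attaches, up to homotopy, a cone over a circle. By the Mayer--Vietoris sequence, $|S(\beta_t)|$ has the homology of that circle, and $\Hgr_1$ is generated by a loop in the convex hull of the block of $w_t$.

For $t=m$, the map is zero because $\beta_{m+1}$ is exact. For $t<m$, extend the track of $F_{t+1}$ to a closed curve $\gamma$ that is white in $S(\beta_{t+1})$: go from its tip $(1,1,1)$ to $(1,3,1)$, up to the ceiling, back to the post, and down. The eight voxels that encircle the track at $w_{t+1}$ form a black loop that links $\gamma$ once. So the linking number with $\gamma$ is injective on the one-dimensional space $\Hgr_1(|S(\beta_{t+1})|)$. It vanishes on the generator of $\Hgr_1(|S(\beta_t)|)$, because $\gamma$ misses the convex hull of the block of $w_t$.
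\end{proof}

\subsection{Sets without Tunnels Are Legal}

The converse must cover arbitrary sets of voxels, not only those of the form $S(\alpha)$.

\begin{lemma}
\label{lem:decode}
Let $\Smin\subseteq S\subseteq\Smax$ and $\Hgr_1(|S|)=0$. Then there is a legal state such that the marker of every active wire has the color of that wire in $S$.
\end{lemma}
\begin{proof}
The inclusions imply that every rail has the color of its wire, that every voxel of height at least $1$ outside the black walls is white, and that every voxel of height at most $0$ outside the white walls is black.

The \emph{zone} of a wire is the solid box of full height over the square $[-5,5]^2$ around the node at which the wire starts. Declare a black wire active if a black path in its zone joins its tip to the floor. Declare a white wire active if a white path in its zone joins its tip to the ceiling.

The \emph{curtain} of a black wire $c$ is the union of the vertical segments from its track down to the floor. Its boundary is black, except possibly for the segment from the tip to the floor. If $c$ is active, replace this segment by a black path in the zone with the same endpoints. We get a black closed curve $\gamma_c$ that differs from the boundary of the curtain by a cycle in the zone. The zone is convex, so for a white closed curve that avoids it, the linking number with $\gamma_c$ is the algebraic intersection number with the curtain. Since $\Hgr_1(|S|)=0$:
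\begin{quote}
($*$) If a wire is active, then no closed curve of the opposite color avoids its zone and has intersection number $\pm1$ with its curtain.
\end{quote}
For white wires, the curtain extends from the track up to the ceiling, and the same argument gives a white closed curve $\gamma_c$ and the same statement.

\emph{Markers.} Suppose an active black wire has a white marker. The two vertical columns on either side of the wall at the marker are white at all positive heights. Pass through the marker from one column to the other, go up to the ceiling, across, and down. This white curve crosses the curtain once, contradicting ($*$). White wires are symmetric.

\emph{Rule (C).} Suppose an active black wire $c$ crosses an active white wire $d$. The curve $\gamma_d$ lies in the zone and the curtain of $d$. The two wires start at different nodes, so $\gamma_d$ avoids the zone of $c$. Over the crossing, $\gamma_d$ passes once at height $-3$, through the curtain of $c$, and once along the ceiling, above that curtain. It meets the curtain nowhere else, contradicting ($*$).

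\emph{Rule (S).} At a source, apply the Hex theorem to the rectangle $R=\{1\}\times[1,3]\times[-4,5]$. Let $A$ be the voxel $(1,1,2)$ of the black plate. Let $A'$ be the bottom side of $R$ together with the part of the side $y=3$ at heights at most $0$. A black path from $A$ to $A'$ makes the black wire active. Otherwise, a white path joins the two remaining arcs of $\partial R$. The white part of one arc is a segment that contains the shaft. The white part of the other is connected and contains the top side of $R$. So the white wire is active.

\emph{Rule (W).} Consider a switch with an active black parent; white switches are symmetric. Apply the Hex theorem to $R=[-1,3]\times\{0\}\times[0,4]$. Let $A$ be its bottom side, and let $A'=[0,2]\times\{0\}\times\{4\}$, which lies in the parent's plate.

Suppose a white path joins the two remaining arcs. We can extend it along $\partial R$ so that it ends at white voxels $(-1,0,j)$ and $(3,0,j')$, with $j,j'\ge1$. The columns over $(-1,1)$ and $(3,1)$ lie outside all black walls. Step into these columns, go up to the ceiling, and close the curve there. The resulting white curve avoids the parent's zone and meets the parent's curtain only in $R$. There the curtain is the segment $x=0$, which the path crosses algebraically once. This contradicts ($*$).

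Hence a black path in $R$ joins $A$ to $A'$. It meets the row at height $2$, and so it is joined along a grid edge to a black voxel of this row. Four of the five voxels of the row lie in the tracks of the two children, and the fifth is next to both tips. So a black path in $R$ joins a tip to $A$. It continues straight down to the floor, which makes that child active.
\end{proof}

\section{Hardness}
\label{sec:hardness}

\subsection{The Gap}

\begin{theorem}
\label{thm:gap}
Given a planar monotone formula $\varphi$ and an integer $m\ge4$, one can construct, in time polynomial in $m$ and the size of $\varphi$, an integer-valued field $f$ on a grid with $m\le n\le ms$ voxels, where $s$ is polynomial in the size of $\varphi$, with the following properties.
\begin{enumerate}
\item The finite points in the diagrams of $f$ are $(t,t+1)$, for $t=0,\dots,m$, all in dimension one.
\item If $\varphi$ is satisfiable, then there is a field $g$ with $f\le g\le f+1$ whose nonempty sublevel sets are all contractible.
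\item If $\varphi$ is unsatisfiable, then for every integer $1\le k\le m/4$, every $1\le p\le\infty$, and every field $g$ with $\|g-f\|_p<k^{1+1/p}$, the sublevel set of $g$ at every $a\in[2k,m-2k]$ has $\Hgr_1\ne0$. In particular, $\Pers_1(g)\ge m-4k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L=m^2+m$. Define $f=-L$ on $\Smin$, $f=L$ outside $\Smax$, and
\[
f=t\quad\text{on}\quad S(\beta_t)\setminus S(\beta_{t-1}),\qquad 0\le t\le m+1.
\]
The marker of a wire in stage $t$ has value $t$.

(1) The nonempty sublevel sets of $f$ are the spaces $|S(\beta_t)|$ and the whole box. The claim follows from \cref{lem:contractible,lem:one-tunnel}.

(2) Define $g=f$ on $\Smin$ and outside $\Smax$, and $g=t$ on $S(\alpha_t)\setminus S(\alpha_{t-1})$, for $1\le t\le m+1$. By \eqref{eq:interleave}, $f\le g\le f+1$. The nonempty sublevel sets of $g$ are the spaces $|S(\alpha_t)|$ and the whole box, and they are contractible by \cref{lem:contractible}.

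(3) Let $S=g^{-1}(-\infty,a]$ and suppose $\Hgr_1(|S|)=0$. Since $\|g-f\|_\infty<k^2\le L-m$, we have $\Smin\subseteq S\subseteq\Smax$. Take the legal state given by \cref{lem:decode}.

If $F_1,\dots,F_k$ are all active, then their $k$ markers lie outside $S$. On each of them, $f\le k$ and $g>2k$. Otherwise, by \eqref{eq:propagate}, the wires $T_{m-k+1},\dots,T_m$ are all active, and their $k$ markers lie in $S$. On each of them, $f>m-k$ and $g\le m-2k$. In both cases $g$ differs from $f$ by more than $k$ on $k$ voxels, so $\|g-f\|_p>k^{1+1/p}$, a contradiction.

Thus the intervals of $\Dgm_1(g)$ cover $[2k,m-2k]$, which gives the bound on $\Pers_1(g)$.
\end{proof}

Fix an unsatisfiable formula, such as $(x\vee x\vee x)\wedge(\bar x\vee\bar x\vee\bar x)$, and take $k=\lfloor m/4\rfloor$. Then $n=\bigO(m)$, and we get a statement that needs no complexity assumption.

\begin{corollary}
\label{cor:unconditional}
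There are fields $f$ on arbitrarily large grids such that every finite point in the diagrams of $f$ has persistence one, and $\Delta_\infty(f)=\Omega(n)$.
\end{corollary}

By \cref{lem:flatten}, the order of growth is the largest possible. For extrema, the corresponding distance is at most one.

\subsection{Simplification}

\begin{theorem}
\label{thm:simplification}
Fix $1\le p\le\infty$ and $0<\delta,\eta<1$. Given a field $f$ with $n$ voxels and $\Pers_1(f)>0$, it is NP-hard to distinguish between the following cases:
\begin{itemize}
\item some field $g$ with $\|g-f\|_\infty\le1$, and so with $\|g-f\|_p\le n^{1/p}$, has no finite points in any diagram;
\item every field $g$ with $\|g-f\|_p\le n^{1-\delta}\cdot n^{1/p}$ has $\Pers_1(g)\ge(1-\eta)\Pers_1(f)$.
\end{itemize}
In particular, $\Delta_p$ is NP-hard to approximate within a factor of $n^{1-\delta}$.
\end{theorem}
\begin{proof}
Apply \cref{thm:gap} with $m=\lceil 30s/\eta\rceil^{\lceil3/\delta\rceil}$, which is polynomial in the size of $\varphi$. If $\varphi$ is satisfiable, we are in the first case. If it is not, put $k=\lfloor\eta m/5\rfloor\ge\eta m/6\ge\eta n/(6s)$. Since $n^\delta\ge m^\delta>(6s/\eta)^2$,
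\[
k^{1+1/p}\ \ge\ (\eta/6s)^2\,n^{1+1/p}\ >\ n^{1-\delta}\cdot n^{1/p}.
\]
So every $g$ within the stated distance has $\Pers_1(g)\ge m-4k\ge(1-\eta)(m+1)=(1-\eta)\Pers_1(f)$.
\end{proof}

\begin{remark*}
The field in the first case has no finite points in any dimension, while the second case concerns dimension one alone. The theorem therefore applies whether we ask to remove the saddle pairs or all finite points. It also applies to the formulation of~\cite{EMP}, which removes the points of persistence at most $\varepsilon$ and keeps the rest: for $\varepsilon=1$, the field $g$ of \cref{thm:gap}(2) has exactly the required diagrams.
\end{remark*}

\subsection{Simplification Loss}

Topological optimization usually replaces the constraint on the diagram by a penalty. For a weight $\lambda\ge1$, consider the objective
\[
\loss(g)=\|g-f\|_2^2+\lambda\sum_{(b,d)\in\Dgm_1(g)}(d-b)^2 .
\]

\begin{theorem}
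\label{thm:loss}
For every $\lambda\ge1$, the input satisfies $\loss(f)=\bigO(\lambda)\cdot\inf_g\loss(g)$. For fixed $0<\theta\le2$ and $0<\delta<1$, and $\lambda=\lceil n^\theta\rceil$, it is NP-hard to approximate $\inf_g\loss(g)$ within a factor of $\lambda^{1-\delta}$.
\end{theorem}
\begin{proof}
By \cref{lem:stability}, for every $g$,
\[
\loss(f)=\lambda\Pers_2(f)^2\le2\lambda\Pers_2(g)^2+2C^2\lambda\|g-f\|_2^2=\bigO(\lambda)\cdot\loss(g).
\]
For the lower bound, apply \cref{thm:gap} with $k=\lfloor m/5\rfloor=\Omega(n/s)$. If $\varphi$ is satisfiable, then $\inf\loss\le n$. If it is not, then every $g$ has $\|g-f\|_2^2\ge k^3$ or $\Pers_1(g)\ge k$. In the latter case $\Pers_2(g)^2=\Omega(k^2/n)$, because the diagram has $\bigO(n)$ points. Since $\lambda\le n^2$, in both cases $\loss(g)=\Omega(\lambda n/s^3)$. The gap is $\Omega(\lambda/s^3)$, and it exceeds $\lambda^{1-\delta}$ when $m$ is a sufficiently large fixed power of $s$.
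\end{proof}

For $\lambda\ge n^2$, \cref{lem:flatten} gives an $\bigO(n^2)$-approximation, so the range of $\theta$ cannot be extended.

\subsection{Other Settings}
\label{sec:other}

\paragraph{Arbitrary filtrations.}
One may want to change the values of all cells, not only of the voxels. This does not help. The points of $\Gamma$ are the centers of the cells of a cubical complex $K$, whose vertices are the points with three even coordinates. A filtration of $K$ is a field on $\Gamma$ whose sublevel sets correspond to subcomplexes, and model (V) realizes these sets as the subcomplexes themselves.

A box whose corner coordinates are all even corresponds to a subcomplex, and so does the complement of a box whose corner coordinates are all odd. Black rails, black walls, white notches, and the voxels of height at most $0$ are unions of even boxes. White rails, white walls, and black notches are unions of odd boxes. Hence every $S(\alpha)$ is a subcomplex, and the fields $f$ and $g$ of \cref{thm:gap} are filtrations of $K$. Part (3) of that theorem holds for all fields, and flattening takes filtrations to filtrations. So all our results hold for filtrations of cubical grids, with $n$ the number of cells.

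\paragraph{Higher dimensions.}
They also hold for $\Dgm_j$ on $d$-dimensional grids, for all fixed $d\ge3$ and $1\le j\le d-2$. Add a coordinate with values $-1,0,1$, and put the given field in the middle layer. Suppose the two outer layers get the value $-L$. A set that contains both of them, and meets the middle layer in $S$, is the union of two halves that intersect in $|S|$. Each half retracts along the new coordinate onto its outer layer, so the set is homotopy equivalent to the suspension of $|S|$. Suppose instead that the outer layers get the value $L$. A set that avoids them retracts onto $|S|$.

Apply the first operation $j-1$ times and the second $d-j-2$ times. The number of voxels grows by a constant factor. A field $g$ as in \cref{thm:gap}(3) keeps the colors of all added voxels at the thresholds considered there. So the theorem holds with $\Hgr_j$ in place of $\Hgr_1$. The proofs of \cref{lem:stability,lem:flatten} do not depend on $j$ or $d$.

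\section{Conclusion}
\label{sec:conclusion}

We have determined, up to a factor of $n^\delta$, how well the saddle pairs of a field can be simplified in polynomial time. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time method has a substantially better worst-case guarantee than flattening the values. This includes every way of choosing gradients or combining singleton losses~\cite{BigSteps} that runs for polynomially many polynomial-time steps. Any better guarantee must restrict the input or enlarge the set of allowed outputs.

\paragraph{Refinement.}
Our results concern fields on a fixed grid, which is the setting of the solvers in~\cite{BigSteps,Kissi}. Rule (W) depends on the gap between two tips being one voxel wide, so the proof does not apply if the output may live on a finer grid. We do not know the complexity of approximate simplification with refinement.

\paragraph{Slowly varying fields.}
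Our fields jump by large amounts between adjacent voxels. It is natural to ask for an algorithm whose error is bounded by a constant times the sum of the optimum and the largest such jump. Our lower bound does not exclude one.

\paragraph{Shape of the grid.}
Our grids are long and only eleven voxels high. Padding them to cubes with the value $L$ preserves the three properties in \cref{thm:gap}, and gives hardness within $n^{1/3-\delta}$ for cubic grids. We have not determined the best exponent for this shape.

\end{document}
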